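\documentclass[a4paper,12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newtheorem{deft}{Definition}[section]
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}

\newcommand{\Sp}{\mathbb S}
\newcommand{\R}{\mathbb R}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\cH}{\mathcal H}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}

\title{A short proof of convergence to equilibrium in a kinetic model of oriented particles with phase transition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Doi equation with dipolar potential describes the alignment of noisy orientations on the unit sphere of $\R^n$. It has a phase transition when the noise equals $\frac1n$. Frouvelle and Liu proved that it is well posed for every initial probability measure, and that each solution converges to a steady state, with explicit rates above, below and at the threshold.

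We give a short, self-contained proof of their theorem, with the same rates and the same critical constant. The solution is compared with the von Mises distribution determined by its own flux. The Poincar\'e and Cauchy--Schwarz inequalities then reduce the problem to the study of one function of one real variable.
\end{abstract}

\section{Introduction}

A large population of particles which tend to align with each other stays disordered under strong noise, and selects a common direction under weak noise. This transition is observed in magnets, in suspensions of rods \cite{onsager,doi}, and in the flocking model of Vicsek \emph{et al.}\ \cite{vicsek}, of which Degond and Motsch \cite{DM} gave a kinetic version.

In the model considered here, each particle has an orientation $\omega$ on the unit sphere $\Sp$ of $\R^n$, with $n\geqslant2$. This orientation diffuses with intensity $\sigma>0$ and drifts towards the average orientation of the population. In the mean-field limit \cite{BCC}, its law $f$ solves the Doi equation with dipolar potential,
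\begin{equation}\label{doi}
\partial_tf=\sigma\Delta f-\nabla\cdot\big(f\,\nabla(\omega\cdot J[f])\big),\qquad J[f]=\int\omega f.
\end{equation}
Derivatives are tangential, and integrals are taken against the uniform probability measure on $\Sp$. The equation dissipates the Onsager free energy
\[
\mathcal F(f)=\sigma\int f\ln f-\tfrac12|J[f]|^2 .
\]

The equilibria were computed for $n=3$ in \cite{FS}. The dynamics in all dimensions was described by Frouvelle and Liu \cite{FL}, whose main theorem is restated as Theorem~\ref{main} below. Their proof starts from a Galerkin scheme, commutator estimates obtained with Gegenbauer polynomials, and a LaSalle principle. For $\sigma>\frac1n$ it uses a second entropy, built on the conformal Laplacian. For $\sigma\leqslant\frac1n$ it expands $\mathcal F$ and its dissipation around an equilibrium, to orders four and six in the critical case. The analysis was extended in \cite{DFL} to coefficients depending on $|J[f]|$.

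Later works on related models split the free energy into the entropy relative to a local equilibrium and a function of finitely many variables. Frouvelle \cite{F} combines this splitting with the logarithmic Sobolev and Pinsker inequalities to prove exponential stability for a model on $SO_3(\R)$. Monmarch\'e and Reygner \cite{MR} use it with logarithmic Sobolev and transport inequalities for the granular media equation, including at the critical temperature; see also \cite[Theorem~29]{M}. These are the closest works to ours, and the splitting is borrowed from them. They do not treat \eqref{doi} or give the constants of Theorem~\ref{main}.

The aim of this paper is to prove the whole of Theorem~\ref{main} by elementary means. Let $M$ be the probability density proportional to $e^{\omega\cdot J[f]/\sigma}$, and let $k=|J[f]|/\sigma$. The splitting reads $\mathcal F/\sigma=\cH+V(k)$ up to a constant, where $\cH$ is the entropy of $f$ relative to $M$ and $V$ is explicit. We measure everything with the quadratic quantity $X=\int(f-M)^2/M$. The dissipation controls $X$ by the Poincar\'e inequality, and the Cauchy--Schwarz inequality gives
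\begin{equation}\label{keyintro}
\sigma X\geqslant V'(k)^2+V''(k)\,X .
\end{equation}
Since $X\sim2\cH$ in large time, the right-hand side controls both parts of the free energy. The rates for $\sigma\leqslant\frac1n$, constants included, can then be read from the leading term of $V$ at its minimum. (Near $k=0$, Pinsker's inequality would lose a factor $n$ in the bound on $V'(k)^2$.) For $\sigma>\frac1n$, the same inequality shows that $|J[f]|^2$ is integrable in time, and an $L^2$ estimate then gives the rate. No logarithmic Sobolev inequality is needed, and none of the tools of \cite{FL} listed above.

Inequality \eqref{keyintro} is an instance of the Hammersley--Chapman--Robbins bound from statistics \cite{H,CR}. From \cite{FL} we keep the use of the differential equation for $J[f]$, the weighted Poincar\'e constant, and a time-weighted smoothing estimate. Solving a mean-field equation by freezing its drift is classical \cite{S}. No result of the papers on these models is assumed.

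In Section~\ref{general}, we derive well-posedness and smoothing from one energy estimate. In Section~\ref{free}, we prove \eqref{keyintro}, show that $f-M$ tends to zero, and study $V$. In Section~\ref{conv}, we treat the three regimes and state the theorem.

\section{General results}\label{general}

\subsection{Preliminaries: standard facts on the sphere}

For $v\in\R^n$ and $\Omega\in\Sp$ we have
\begin{gather*}
\nabla(\omega\cdot v)=(\Id-\omega\otimes\omega)v,\qquad \Delta(\omega\cdot v)=-(n-1)\,\omega\cdot v,\\
\int(\omega\cdot\Omega)^2=\frac1n,\qquad\int(\omega\cdot\Omega)^4=\frac3{n(n+2)}.
\end{gather*}
The eigenvalues of $-\Delta$ are $\lambda_\ell=\ell(\ell+n-2)$ for $\ell\geqslant0$. The eigenspace of $\lambda_1=n-1$ consists of the linear functions, and $\lambda_2=2n$. With $\Pi_\ell$ the spectral projections, we use the same norm on $H^s=H^s(\Sp)$ as \cite{FL}:
\[
\|u\|_s^2=\Big(\int u\Big)^2+\sum_{\ell\geqslant1}\lambda_\ell^s\,\|\Pi_\ell u\|_{L^2}^2,\qquad s\in\R .
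\]
Its scalar product $(\cdot,\cdot)_s$ extends to a duality between $H^{s-1}$ and $H^{s+1}$. Since $H^n$ embeds in $C(\Sp)$, probability measures form a bounded subset of $H^{-n}$. H\"older's inequality gives
\begin{equation}\label{interp}
\|u\|_p\leqslant\|u\|_0^{2/3}\,\|u\|_{3p}^{1/3}.
\end{equation}
Unless stated otherwise, constants $C$ depend only on $n$, $\sigma$ and the Sobolev exponents involved.

We write $B_vu=-\nabla\cdot(u\nabla(\omega\cdot v))$, so that \eqref{doi} reads $\partial_tf=\sigma\Delta f+B_{J[f]}f$. The operator $B_v$ is of first order, has smooth coefficients, and is linear in $v$. Hence $\|B_vu\|_{s-1}\leqslant C|v|\,\|u\|_s$. We also have $|J[u]|\leqslant C\|u\|_s$.

\begin{lemma}\label{energy}
Energy estimate. For $u\in H^{s+1}$, $w\in H^s$ and $v,z\in\R^n$,
\[
2(\sigma\Delta u+B_vu+B_zw,\,u)_s+\sigma\|u\|_{s+1}^2\leqslant C(1+|v|^2)\|u\|_s^2+C|z|^2\|w\|_s^2 .
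\]
\end{lemma}

\begin{proof}
We have $(\Delta u,u)_s\leqslant\|u\|_s^2-\|u\|_{s+1}^2$. With $R=B_vu+B_zw$, we also have $2(R,u)_s\leqslant\sigma\|u\|_{s+1}^2+\sigma^{-1}\|R\|_{s-1}^2$.
\end{proof}

Set $W^s_T=L^2((0,T),H^{s+1})\cap H^1((0,T),H^{s-1})$. We use two textbook results on linear equations.

\begin{itemize}
\item \emph{Lions' theorem} (\cite[Chapters 1 and 3]{LM}, \cite[Theorem 10.9]{B}). Each $u\in W_T^s$ belongs to $C([0,T],H^s)$, and $\|u\|_s^2$ is absolutely continuous with derivative $2(\partial_tu,u)_s$. Let $L(t):H^{s+1}\to H^{s-1}$ be bounded operators, continuous in $t\in[0,T]$, with $(L(t)u,u)_s\leqslant A\|u\|_s^2-\alpha\|u\|_{s+1}^2$ for some $A,\alpha>0$. Then $\partial_tu=L(t)u$ has a unique solution in $W_T^s$ for each initial value in $H^s$.
\item \emph{The strong maximum principle} \cite[Chapter 3]{PW}. Let $u$ be a classical solution of $\partial_tu=\sigma\Delta u+Y\cdot\nabla u+mu$ on $[t_1,t_2]\times\Sp$, with $Y$ and $m$ continuous. If $u(t_1)$ is nonnegative and not identically zero, then $u>0$ for $t>t_1$.
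\end{itemize}

\subsection{Well-posedness and smoothing}

\begin{deft}\label{weak}
Weak solution. As in \cite{FL}, a weak solution on $[0,T]$ is a function $f\in W_T^s$ which satisfies \eqref{doi} in $H^{s-1}$ for almost every $t$.
\end{deft}

\begin{prop}\label{cauchy}
Existence, uniqueness, positivity. Let $f_0\in H^s$ be a probability measure. For every $T>0$ there is a unique weak solution with $f(0)=f_0$. The resulting global solution belongs to $C^\infty((0,\infty)\times\Sp)$, and $f(t)$ is a positive probability density for $t>0$.
\end{prop}

\begin{proof}
Let $v:[0,T]\to\R^n$ be continuous. By Lemma~\ref{energy} and Lions' theorem, the linear problem
\[
\partial_tu=\sigma\Delta u+B_{v(t)}u,\qquad u(0)=f_0,
\]
has a unique solution $f^v\in W_T^s$. By Gr\"onwall's lemma, $f^v(t)$ depends continuously on $f_0$ in $H^s$. Since $f^v(t)\in H^{s+1}$ for almost every $t$, we may restart from arbitrarily small times with $s+1$ in place of $s$. By uniqueness and induction, $f^v\in C((0,T],H^p)$ for all $p$, so $f^v$ is classical for $t>0$.

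Mass is conserved. If $f_0$ is smooth, then $f^v$ is classical up to $t=0$, and $f^v\geqslant0$ by the maximum principle. Approximating $f_0$ by $e^{\varepsilon\Delta}f_0$ gives $f^v\geqslant0$ in general. The maximum principle, applied from any positive time, then gives $f^v>0$ for $t>0$. In particular the continuous function $\Gamma v=J[f^v]$ takes its values in the closed unit ball.

The weak solutions of \eqref{doi} are exactly the functions $f^v$ with $\Gamma v=v$. Let $v$ and $z$ take their values in the closed unit ball. The difference $u=f^v-f^z$ vanishes at $t=0$ and solves
\[
\partial_tu=\sigma\Delta u+B_vu+B_{v-z}f^z .
\]
Lemma~\ref{energy} and Gr\"onwall's lemma first bound $\|f^z\|_s$ on $[0,T]$ independently of $z$, and then give
\[
|\Gamma v(t)-\Gamma z(t)|^2\leqslant C\|u(t)\|_s^2\leqslant K\int_0^t|v-z|^2,
\]
with $K$ independent of $v$ and $z$. So $\Gamma^j$ has Lipschitz constant at most $\sqrt{(KT)^j/j!}$ for the uniform norm, and $\Gamma$ has exactly one fixed point. Smoothness in time follows by differentiating \eqref{doi} repeatedly.
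\end{proof}

From now on, $f$ is this solution and $J=J[f(t)]$. Note that $|J|\leqslant1$.

\begin{prop}\label{smoothing}
Smoothing and uniform bounds. Let $G$ be a smooth stationary solution of \eqref{doi}, possibly $G=0$. For $p,q\in\R$ and $\tau>0$, there is $C=C(n,\sigma,p,q,\tau,G)$ such that
\begin{equation}\label{smooth}
\|f(t+\tau)-G\|_p\leqslant C\|f(t)-G\|_q\qquad\text{for all }t>0 .
\end{equation}
Moreover, $\|f(t)\|_p\leqslant C(n,\sigma,p,t_0)$ for $t\geqslant t_0>0$.
\end{prop}

\begin{proof}
The function $u=f-G$ solves $\partial_tu=\sigma\Delta u+B_Ju+B_{J[u]}G$. By Lemma~\ref{energy}, for every $q$,
\[
\ddt\|u\|_q^2+\sigma\|u\|_{q+1}^2\leqslant C\|u\|_q^2 .
\]
Hence $y(\tau)=\|u(t+\tau)\|_q^2+\sigma\tau\|u(t+\tau)\|_{q+1}^2$ satisfies $y'\leqslant Cy$. This proves \eqref{smooth} for $p\leqslant q+1$, and iteration gives all $p$. For the last claim, take $G=0$, $q=-n$ and $\tau=t_0/2$.
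\end{proof}

Finally, integration by parts gives, for smooth $u$,
\begin{equation}\label{moment}
J[\sigma\Delta u+B_Ju]=\int\big((\Id-\omega\otimes\omega)J-(n-1)\sigma\omega\big)\,u .
\end{equation}
Taking $u=f$, we obtain
\begin{equation}\label{odeJ}
J'=N(t)J,\qquad N(t)=\int(\Id-\omega\otimes\omega)f-(n-1)\sigma\,\Id .
\end{equation}
The matrix $N$ is bounded and $J$ is continuous at $t=0$. So \emph{$J$ vanishes either for all $t\geqslant0$ or for none}.

\section{Using the free energy}\label{free}

\subsection{Free energy and local equilibrium}

For $a=k\Omega$, with $k\geqslant0$ and $\Omega\in\Sp$, set $x=\omega\cdot\Omega$ and define the von Mises distribution
\[
M_a=\frac{e^{kx}}{Z(k)},\qquad Z(k)=\int e^{kx}.
\]
It depends smoothly on $a\in\R^n$ and satisfies $\sigma\Delta M_a+B_{\sigma a}M_a=0$. We write $\langle\varphi\rangle=\int\varphi M_a$ and $c=(\ln Z)'$. Then
\[
c(k)=\langle x\rangle,\qquad c'(k)=\langle(x-c)^2\rangle\leqslant1,\qquad J[M_a]=c(k)\Omega .
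\]
We introduce the potential
\[
V(k)=\tfrac\sigma2k^2-\ln Z(k)+V_0 .
\]
It tends to infinity because $\ln Z(k)\leqslant k$, and we choose the constant $V_0$ so that $\min V=0$.

Let $\Lambda_k$ be the largest constant such that
\[
\langle|\nabla\varphi|^2\rangle\geqslant\Lambda_k\min_{m\in\R}\langle(\varphi-m)^2\rangle\qquad\text{for all smooth }\varphi .
\]
We have $\Lambda_0=n-1$. The maximum of $M_{k\Omega}/M_{l\Omega}$ is $e^{2|k-l|}$ times its minimum, so $\Lambda_k\geqslant e^{-2|k-l|}\Lambda_l$ for all $k,l\geqslant0$. Thus $\Lambda_k$ is positive and continuous in $k$.

Along the solution, for $t>0$, we take $a=k\Omega=J/\sigma$, with $\Omega$ arbitrary if $J=0$. We write $M=M_a$ and $f=(1+h)M$, so that $\langle h\rangle=0$, and we set
\[
X=\langle h^2\rangle,\qquad\cH=\int f\ln\frac fM=\langle(1+h)\ln(1+h)-h\rangle\geqslant0,\qquad E=\cH+V(k).
\]
Since $k\leqslant1/\sigma$, we have $e^{-2/\sigma}\leqslant M\leqslant e^{2/\sigma}$, and $X$ is comparable to $\|f-M\|_0^2$.

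\begin{lemma}\label{key}
The two main inequalities. For all $t>0$,
\begin{gather}
E'\leqslant-\frac{\Lambda_k}{1+\|h\|_\infty}\,\sigma X,\label{diss}\\
V'(k)^2\leqslant c'(k)X=\big(\sigma-V''(k)\big)X.\label{cs}
\end{gather}
\end{lemma}

\begin{proof}
Since $\int f\ln M=\sigma k^2-\ln Z(k)$, we have $E=\mathcal F(f)/\sigma+V_0$. Equation \eqref{doi} can be written $\partial_tf=\sigma\nabla\cdot(f\nabla\ln(f/M))$. Using the conservation of mass,
\[
E'=\int(\ln f-a\cdot\omega)\,\partial_tf=\int\ln\frac fM\;\partial_tf=-\sigma\Big\langle\frac{|\nabla h|^2}{1+h}\Big\rangle,
\]
and the definition of $\Lambda_k$ gives \eqref{diss}. Next,
\[
V'(k)=\sigma k-c(k)=\int x\,(f-M)=\langle(x-c)h\rangle,
\]
so \eqref{cs} is the Cauchy--Schwarz inequality.
\end{proof}

\subsection{Relaxation to the local equilibrium}

\begin{prop}\label{relax}
For $t_0>0$, we have $\int_{t_0}^\infty X\,\mathrm dt\leqslant C(n,\sigma,t_0)$. As $t\to\infty$,
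\[
X\to0,\qquad\|h\|_\infty\to0,\qquad V'(k)\to0,\qquad X=(2+o(1))\,\cH .
\]
\end{prop}

\begin{proof}
By Proposition~\ref{smoothing}, $\|h\|_\infty$ and $E$ are at most $C(n,\sigma,t_0)$ on $[t_0,\infty)$. Also $E\geqslant0$ and $\Lambda_k\geqslant(n-1)e^{-2/\sigma}$. Integrating \eqref{diss} gives the first claim.

The functions $f$, $\partial_tf$, $a$ and $a'$ are bounded on $[t_0,\infty)$, so $X=\int f^2/M_a-1$ is Lipschitz there. An integrable Lipschitz function tends to zero, hence $X\to0$. Since $f-M$ is bounded in $H^{3n}$, \eqref{interp} gives $\|f-M\|_n\to0$, and so $\|h\|_\infty\to0$. The last two claims follow from \eqref{cs} and from $(1+h)\ln(1+h)-h=\frac12h^2+O(|h|^3)$.
\end{proof}

\subsection{The potential and its critical points}

We write $V'(k)=k(\sigma-\gamma(k))$, where $\gamma(k)=c(k)/k$, and we set $b=\frac1{n^2(n+2)}$.

\begin{lemma}\label{gamma}
We have $\gamma'<0$ on $(0,\infty)$, and $\gamma\to0$ at infinity. Near $0$, the function $\gamma$ is analytic and $\gamma(k)=\frac1n-bk^2+O(k^4)$.
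\end{lemma}

\begin{proof}
Since $\Delta x=-(n-1)x$ and $|\nabla x|^2=1-x^2$, integration by parts gives $(n-1)\int xe^{kx}=k\int(1-x^2)e^{kx}$. In other words $(n-1)\gamma=1-\langle x^2\rangle$, and therefore
\[
-(n-1)\gamma'=\langle x^3\rangle-\langle x^2\rangle\langle x\rangle .
\]
By the symmetry $\omega\mapsto-\omega$, the right-hand side is the covariance of $x^2$ and $x\tanh(kx)$ under the probability density $\cosh(kx)/Z(k)$. For $k>0$ both are strictly increasing functions of $|x|$, so this covariance is positive (Chebyshev's inequality).

The limit at infinity follows from $|c|\leqslant1$. Finally $Z=1+\frac{k^2}{2n}+\frac{k^4}{8n(n+2)}+O(k^6)$, so $\ln Z=\frac{k^2}{2n}-\frac b4k^4+O(k^6)$.
\end{proof}

Since $V''=\sigma-\gamma-k\gamma'$, the lemma gives the following description at once.

\begin{prop}\label{shape}
Shape of the potential.
\begin{itemize}
\item If $\sigma>\frac1n$, then $V'(k)\geqslant(\sigma-\frac1n)k$.
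\item If $\sigma=\frac1n$, then $V'$ and $V''$ are positive on $(0,\infty)$. As $k\to0$, we have $V(k)\sim\frac b4k^4$ and $V'(k)\sim bk^3$.
\item If $\sigma<\frac1n$, the zeros of $V'$ are $0$ and the unique $\kappa>0$ such that $c(\kappa)=\sigma\kappa$. We have $V(\kappa)=0$ and $\beta:=V''(\kappa)=-\kappa\gamma'(\kappa)>0$. As $\sigma\to\frac1n$, we have $\kappa\to0$ and $\beta\sim2b\kappa^2\sim2(\frac1n-\sigma)$.
\end{itemize}
\end{prop}

If $V'(|a|)=0$, then $J[M_a]=\sigma a$, so $M_a$ is stationary. By Proposition~\ref{relax}, there is no other stationary probability measure.

Along any solution, $k(t)$ is bounded and continuous, $V'(k(t))\to0$, and $V'$ has at most two zeros. Therefore \emph{$k(t)$ converges to a zero of $V'$}.

\section{Convergence to equilibrium}\label{conv}

In this section, the symbols $o$ and $O$ refer to $t\to\infty$ and may depend on the solution.

\subsection{The subcritical case $\sigma>\frac1n$, and the case of zero flux}

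\begin{prop}\label{sub}
Let $\mu=(n-1)(\sigma-\frac1n)$ if $\sigma>\frac1n$ and $J[f_0]\neq0$, and let $\mu=2n\sigma$ if $J[f_0]=0$. In both cases, for $p\in\R$ and $t\geqslant t_0>0$,
\[
\|f(t)-1\|_p\leqslant C(n,\sigma,p,t_0)\,e^{-\mu t}.
\]
\end{prop}

\begin{proof}
Set $g=f-1$ and $t_1=t_0/2$. By Proposition~\ref{smoothing} with $G=1$ and $\tau=t_1$, it suffices to prove the bound for $\|g(t)\|_0$ on $[t_1,\infty)$. By the same proposition, $\|g(t_1)\|_0\leqslant C(n,\sigma,t_0)$.

If $J[f_0]=0$, then $J\equiv0$. So $g$ solves $\partial_tg=\sigma\Delta g$ with $\Pi_0g=\Pi_1g=0$, and it decays at rate $\sigma\lambda_2=2n\sigma$.

Now let $\sigma>\frac1n$. By Proposition~\ref{shape} and \eqref{cs}, we have $(\sigma-\frac1n)^2k^2\leqslant X$. Proposition~\ref{relax} then gives
\begin{equation}\label{JL2}
\int_{t_1}^\infty|J|^2\,\mathrm dt\leqslant C(n,\sigma,t_0).
\end{equation}
Let $g_+$ and $g_-$ be the even and odd parts of $g$ under $\omega\mapsto-\omega$. Then $|J|^2\leqslant\frac1n\|g_-\|_0^2$, and
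\begin{align*}
\frac12\int(\omega\cdot J)f^2&=|J|^2+\int(\omega\cdot J)g_+g_-\\
&\leqslant\tfrac1n\|g_-\|_0^2+\tfrac1n\|g_+\|_0^2+\tfrac n4|J|^2\|g_-\|_0^2\leqslant\big(\tfrac1n+\tfrac n4|J|^2\big)\|g\|_0^2 .
\end{align*}
Multiplying \eqref{doi} by $f$, integrating by parts and using $\lambda_1=n-1$, we get
\[
\frac12\ddt\|g\|_0^2=-\sigma\int|\nabla g|^2+\frac{n-1}2\int(\omega\cdot J)f^2\leqslant\Big(-\mu+\frac{n(n-1)}4|J|^2\Big)\|g\|_0^2 .
\]
Gr\"onwall's lemma and \eqref{JL2} conclude the proof.
\end{proof}

\subsection{The supercritical case $\sigma<\frac1n$}

We set $r_\infty(\sigma)=\Lambda_\kappa\beta>0$. This is the rate of \cite{FL}, where $\beta$ appears in the form $c(\kappa)^2+n\sigma-1$. By Proposition~\ref{shape} and the continuity of $\Lambda_k$, we have $r_\infty(\sigma)\sim2(n-1)(\frac1n-\sigma)$ as $\sigma\to\frac1n$.

\begin{prop}\label{super}
Let $\sigma<\frac1n$ and $J[f_0]\neq0$. There is $\Omega_\infty\in\Sp$ such that $\|f(t)-M_{\kappa\Omega_\infty}\|_p=O(e^{-rt})$ for all $p\in\R$ and $0<r<r_\infty(\sigma)$.
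\end{prop}

\begin{proof}
Suppose that $k\to0$. Then $f\to1$ uniformly, so the matrix $N(t)$ in \eqref{odeJ} tends to $(n-1)(\frac1n-\sigma)\Id$. The positive function $|J|^2$ is then eventually increasing, which contradicts $k\to0$. Therefore $k\to\kappa$.

Since $\kappa$ is a nondegenerate minimum with $V(\kappa)=0$, we have $V'(k)^2=(2\beta+o(1))V(k)$. By Proposition~\ref{relax}, $V''(k)X=(2\beta+o(1))\cH$. So \eqref{cs} gives
\[
\sigma X\geqslant V'(k)^2+V''(k)X=(2\beta+o(1))E,
\]
and \eqref{diss} becomes $E'\leqslant-(2\Lambda_\kappa\beta+o(1))E$. Hence $E=O(e^{-2rt})$. As $X=O(\cH)$ and $\cH\leqslant E$, we obtain $\|f-M\|_0=O(e^{-rt})$.

Because $\sigma\Delta M+B_JM=0$, formula \eqref{moment} with $u=f-M$ gives $|J'|\leqslant C\|f-M\|_0$. Thus $a=J/\sigma$ has a limit $\kappa\Omega_\infty$, and $|a-\kappa\Omega_\infty|=O(e^{-rt})$. It follows that $\|f-M_{\kappa\Omega_\infty}\|_0=O(e^{-rt})$. Proposition~\ref{smoothing} with $G=M_{\kappa\Omega_\infty}$ extends this to every $H^p$.
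\end{proof}

\subsection{The critical case $\sigma=\frac1n$}

\begin{prop}\label{crit}
Let $\sigma=\frac1n$ and $J[f_0]\neq0$. For every $p\in\R$,
\[
\limsup_{t\to\infty}\;t\,\|f(t)-1\|_p^2\leqslant\tfrac12\,n(n-1)^{p-1}(n+2).
\]
\end{prop}

\begin{proof}
Here $k\to0$ and $k>0$, so $E>0$. By \eqref{cs} and Proposition~\ref{shape},
\[
\sigma X\geqslant V'(k)^2=(8\sqrt b+o(1))\,V(k)^{3/2}.
\]
Since $\cH=O(X)=o(X^{2/3})$, we deduce that $E=\cH+V(k)\leqslant(1+o(1))\big(\sigma X/(8\sqrt b)\big)^{2/3}$. As $\Lambda_k\to n-1$, inequality \eqref{diss} gives
\[
E'\leqslant-\big(8(n-1)\sqrt b+o(1)\big)E^{3/2},\qquad\text{hence}\qquad\sqrt E\leqslant\frac{1+o(1)}{4(n-1)\sqrt b\;t}.
\]
Both $\cH$ and $V(k)\sim\frac b4k^4$ are at most $E$. Therefore
\[
\|f-M\|_0=O(t^{-1}),\qquad k^2\leqslant\frac{1+o(1)}{2(n-1)b\,t}.
\]
Now $M=1+a\cdot\omega+O(k^2)$ uniformly on $\Sp$. So $R=f-1-a\cdot\omega$ is $O(t^{-1})$ in $L^2$. It is also bounded in $H^{3p}$, and \eqref{interp} gives $\|R\|_p=O(t^{-2/3})=o(t^{-1/2})$. Finally,
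\[
\|a\cdot\omega\|_p^2=\frac{(n-1)^p}n\,k^2\leqslant(1+o(1))\,\frac{n(n-1)^{p-1}(n+2)}{2t}.\qedhere
\]
\end{proof}

\subsection{Summary}

We have obtained the main theorem of \cite{FL}.

\begin{thm}\label{main}
Convergence to equilibrium (Frouvelle--Liu).

Let $n\geqslant2$, $\sigma>0$, and let $f_0\in H^s(\Sp)$ be a probability measure. Equation \eqref{doi} has a unique global weak solution with $f(0)=f_0$. It belongs to $C^\infty((0,\infty)\times\Sp)$ and is positive for $t>0$.

Assume that $J[f_0]\neq0$, and let $p\in\R$.
\begin{itemize}
\item If $\sigma>\frac1n$, then for each $t_0>0$ there is $C=C(n,\sigma,p,t_0)$ such that
\[
\|f(t)-1\|_{H^p}\leqslant C\|f_0\|_{H^s}\,e^{-(n-1)(\sigma-\frac1n)t}\qquad\text{for }t\geqslant t_0 .
\]
\item If $\sigma<\frac1n$, there is $\Omega_\infty\in\Sp$, independent of $p$, such that for each $r<r_\infty(\sigma)$,
\[
\|f(t)-M_{\kappa\Omega_\infty}\|_{H^p}\leqslant e^{-rt}\qquad\text{for all large }t .
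\]
The rate $r_\infty(\sigma)$ is positive, and $r_\infty(\sigma)\sim2(n-1)(\frac1n-\sigma)$ as $\sigma\to\frac1n$.
\item If $\sigma=\frac1n$, then for each $0<r<\frac2{n(n-1)^{p-1}(n+2)}$,
\[
\|f(t)-1\|_{H^p}\leqslant\frac1{\sqrt{rt}}\qquad\text{for all large }t .
\]
\end{itemize}
If $J[f_0]=0$, then $f$ solves the heat equation. For every $\sigma>0$, the estimate of the first case then holds with rate $2n\sigma$.
\end{thm}

\begin{proof}
Well-posedness is Proposition~\ref{cauchy}. The first case and the last assertion follow from Proposition~\ref{sub}, since $\|f_0\|_{H^s}\geqslant1$. The second case follows from Proposition~\ref{super}, applied with a rate strictly between $\max(r,0)$ and $r_\infty(\sigma)$ to absorb the constant. The third case follows from Proposition~\ref{crit}.
\end{proof}

\section{Conclusion}

The three regimes correspond to the three shapes of $V$: a nondegenerate minimum at the origin, a quartic minimum at the origin, and a nondegenerate minimum at $\kappa>0$. Since \eqref{cs} involves only the component of $\omega$ along the current flux, the rotational degeneracy of the equilibria needs no separate treatment in the decay of the free energy.

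The paper \cite{FL} contains further results outside its main theorem, such as the conformal entropy identity, local stability estimates, analyticity, and existence for signed data. They are not used or reproved here. As in \cite{FL}, we do not claim that $r_\infty(\sigma)$ is the optimal rate for a fixed $\sigma<\frac1n$.

\end{document}
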